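\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\let\phi\varphi
\def\Z{{\mathbf Z}}
\def\Qp{{\mathbf Q}_p}
\def\Cp{{\mathbf C}_p}
\def\A{{\mathbf A}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\m{{\mathfrak m}}
\def\Atplus{\widetilde{\mathbf A}^+}
\def\Et{\widetilde{\mathbf E}}
\def\Etplus{\widetilde{\mathbf E}^+}
\def\Bdrplus{{\mathbf B}_{\mathrm{dR}}^+}
\def\Gal{\mathrm{Gal}}
\def\rec{\mathrm{rec}}

\title[Finite height lifts of the field of norms]{Finite height lifts of the field of norms:\\ a short proof of Poyeton's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be a totally ramified, strictly APF Galois extension of a $p$-adic field. Suppose that the Galois action on its field of norms lifts to characteristic zero, together with a Frobenius given by a power series. Poyeton proved that $K_\infty$ then has finite index in a field generated by the torsion points of a relative Lubin-Tate group. We give a simpler proof. A dimension count shows that any two periods of positive weight attached to the lift satisfy an analytic relation, and the theorem follows from the lowest order term of that relation.
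\end{abstract}

\subjclass{11S15; 11S20; 11S31; 11S82; 13F25}
\keywords{Field of norms; Lubin-Tate group; Hodge-Tate weights; local class field theory}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a finite extension $K$ of $\Qp$ and an infinite Galois extension $K_\infty/K$ that is totally ramified and strictly arithmetically profinite. Its Galois group $\Gamma_K$ acts on the field of norms $X_K(K_\infty)=k_K(\!(\pi_K)\!)$ of \cite{Win83}. To build $(\phi,\Gamma)$-modules from $K_\infty/K$, one wants to lift this action to characteristic zero, along with a power of Frobenius. Berger \cite{Ber14} asked when this can be done. A lift consists of commuting Laurent series $P$ and $F_g$, for $g\in\Gamma_K$, with coefficients in the integers of a $p$-adic field $E$. It is of \emph{finite height} if $P$ is a power series (see definition \ref{deflift}).

The purpose of this article is to give a simple proof of the following theorem of Poyeton \cite[Thm.~0.1]{Poy22}.

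\begin{theo}\label{main}
Let $E$ be a finite Galois extension of $\Qp$ containing $K$, and suppose that the action of $\Gamma_K$ has a lift of finite height with coefficients in $E$. Then one can find a finite extension $L$ of $E$ inside $E_\infty=E\cdot K_\infty$, a subfield $F$ of $L$, and a relative Lubin-Tate group $S$ for the extension $(F^{\mathrm{unr}}\cap L)/F$, with the following property: the field $L_\infty^S$ obtained by adjoining to $L$ the torsion points of $S$ contains $K_\infty$ and is finite over $K_\infty$.
\end{theo}

A lift remains a lift when $E$ is enlarged. Hence the theorem also applies to an arbitrary coefficient field, after replacing it by a Galois extension of $\Qp$ containing it and $K$. For what can happen without the finite height hypothesis, see the preprints \cite{Wei26}, which lifts an anticyclotomic extension, and \cite{Yua26}, which rules out any lift of the false Tate curve extension of $\Qp$ for odd $p$.

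Berger showed in \cite{Ber14} that a lift of finite height gives an injective character $\eta:g\mapsto F_g'(0)$, whose conjugates $\tau\eta$ have Hodge-Tate weights $r_\tau\geq 0$. The real content of theorem \ref{main} is that the $\tau$ with $r_\tau>0$ form a coset of a subgroup of $\Gal(E/\Qp)$, on which $r_\tau$ is constant. For Frobenius-iterate extensions this is proved in \cite{Ber16}, by writing each period of positive weight as a power series in a distinguished one and composing the resulting semi-conjugacies. That argument uses a compatible system of uniformizers, which a general lift does not provide. In \cite[\S5]{Poy22}, a subring of Fontaine's ring $\Atplus$ is therefore identified with a power series ring in a new variable. This gives a second family of commuting series, with its own character, logarithm and crystalline periods, and Berger's argument is then run for that family.

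Our proof rests on the observation that one period need not be a function of another: \emph{any} nonzero relation $H(u,w)=0$ between two of them suffices, because its lowest order term already compares the two characters. Such a relation exists for reasons of size. If $P\equiv T^d$, the $n$-th specializations of $u$ and $w$ lie in a field of degree $O(d^n)$, and a dimension count then makes $w$ integral over $\O_E[\![u]\!]$. We thus need no second dynamical system, no semi-conjugacies, no crystalline periods, and none of Lubin's theorems on fixed points. From the theory of the field of norms we use only that $\Gamma_K$ acts faithfully and that $X_K(K_\infty)$ embeds in the tilt of $\Cp$. The other inputs are the basic properties of Fontaine's rings, Tate's theorems on Hodge-Tate characters, and local class field theory, including \cite{dS85}. We do not address the further results of \cite{Poy22}, such as the semi-conjugacy of the $F_g$ to endomorphisms of $S$.

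The statements of \S\S\ref{seclifts}--\ref{secperiods} go back to \cite{Lub94,Ber14,Ber16}, and we include direct proofs of the facts about lifts, so that no lemma of those papers or of \cite{Poy22} is assumed. The core of the proof is \S\ref{secrelation}. The ring $R$ used there is of the kind considered in \cite{CD15}, \cite[Thm.~4.3]{Ber16} and \cite[\S5]{Poy22}, and lemma \ref{degree} adapts the Newton polygon step of \cite[Prop.~5.6]{Ber16}. What is new is the count of proposition \ref{finite}, which replaces the determination of $R$, and its use in proposition \ref{compare}. In \S\ref{secLT} we conclude by class field theory, as in \cite{Ber16,Poy22}.

\section{Lifts of finite height}\label{seclifts}

In this section we normalize a lift of finite height and attach a character to it. Let $E$ be as in theorem \ref{main}, with uniformizer $\varpi$ and residue field $k\supset k_K$, and let $v$ be the valuation of $\Cp$ with $v(\varpi)=1$. Let $\A_K$ be the $\varpi$-adic completion of $\O_E[\![T]\!][1/T]$. A bar denotes reduction modulo $\varpi$.

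\begin{defi}\label{deflift}
A \emph{lift} of the action of $\Gamma_K$ is given by a power $d>1$ of $p$ and by elements $P$ and $\{F_g\}_{g\in\Gamma_K}$ of $\A_K$ such that
\begin{enumerate}
\item $\overline P=T^d$, and $\overline F_g\in k_K(\!(T)\!)$ satisfies $\overline F_g(\pi_K)=g(\pi_K)$;
\item $F_g\circ P=P\circ F_g$ and $F_g\circ F_h=F_{hg}$ for $g,h\in\Gamma_K$.
\end{enumerate}
It is \emph{of finite height} if $P\in\O_E[\![T]\!]$.
\end{defi}

We fix a lift of finite height. By Taylor's formula, there is $Q\in\O_E[\![X,Y]\!]$ with
\begin{equation}\label{taylor}
P(X+Y)-P(X)=Y\cdot\bigl(P'(X)+Y\,Q(X,Y)\bigr).
\end{equation}
Since $p$ divides $d$, the series $P'$ is divisible by $\varpi$. Hence, for $i\geq1$,
\begin{equation}\label{contract}
a\equiv b \bmod \varpi^i\quad\Longrightarrow\quad P(a)\equiv P(b)\bmod\varpi^{i+1}.
\end{equation}
This holds for topologically nilpotent elements $a,b$ of $\O_E$, of $\O_{\Cp}$, or of the rings $\A_K$ and $\Atplus$ (see \S\ref{secperiods}) with their weak topologies.

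\begin{prop}\label{normalize}
After a change of variable $T\mapsto T+a$ with $a\in\m_E$, the series $P$ and $F_g$ all lie in $T\cdot\O_E[\![T]\!]$.
\end{prop}

\begin{proof}
Suppose that $F_g=A+\varpi^iB$ with $A\in\O_E[\![T]\!]$, $B\in\A_K$ and $i\geq1$. This is possible for $i=1$, because $\overline F_g\in Tk[\![T]\!]$. By \eqref{contract},
\[ P\circ A\equiv P\circ F_g=F_g\circ P\equiv A\circ P+\varpi^iB(T^d) \mod \varpi^{i+1}. \]
As $P\circ A$ and $A\circ P$ are power series, $\overline B(T^d)$ is a power series, and so is $\overline B$. We can therefore replace $i$ by $i+1$, and in the limit $F_g\in\O_E[\![T]\!]$.

By \eqref{contract}, $P$ is a contraction of $\m_E$, so it has a unique fixed point $a\in\m_E$. Since $F_g(a)\in\m_E$ is also fixed by $P$, we have $F_g(a)=a$. Now conjugate all the series by $T+a$, which does not alter their reductions.
\end{proof}

We assume from now on that this change has been made. Then $\eta(g)=F_g'(0)$ defines a character $\eta:\Gamma_K\to\O_E^\times$.

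\begin{prop}\label{injective}
The character $\eta$ is injective, and $P'(0)\neq0$.
\end{prop}

\begin{proof}
Write $P=cT^m+\cdots$ with $c\neq0$. Suppose that $F_g=T+bT^n+\cdots$ with $b\neq0$ and $n\geq2$. The equal series $F_g\circ P-P$ and $P\circ F_g-P$ have lowest terms $bc^nT^{mn}$ and $mbc\,T^{m+n-1}$. Hence $m=1$ and $c^{n-1}=1$, which is absurd since $P'(0)\in\m_E$. So $\eta(g)=1$ implies $F_g=T$, and then $g=1$ because $\Gamma_K$ acts faithfully on $X_K(K_\infty)$ \cite[Cor.~3.3.4]{Win83}.

Comparing the coefficients of $T^m$ in $F_g\circ P=P\circ F_g$ gives $\eta(g)^{m-1}=1$ for all $g$. Since $\Gamma_K$ is infinite and $\eta$ is injective, $m=1$.
\end{proof}

Let $\G_E$ be the absolute Galois group of $E$. We write $F_g$ and $\eta(g)$ for $g\in\G_E$ as well, using the restriction map $\G_E\to\Gamma_K$. The character $\eta$ of $\G_E$ then cuts out $E_\infty$. This is an infinite abelian extension of $E$, and its residue field is finite because $E_\infty/K_\infty$ is finite.

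\section{Periods and weights}\label{secperiods}

In this section we show that each conjugate of $\eta$ has a Hodge-Tate weight. Replacing $P$ by an iterate, we may assume that $d$ is a power of the cardinality of $k$.

Let $\Etplus=\varprojlim_{x\mapsto x^p}\O_{\Cp}/p$. It is the valuation ring of a complete field $\Et$ of characteristic $p$, whose valuation we also denote by $v$. Let $\Atplus=\O_E\otimes_{W(k)}W(\Etplus)$. We use the following standard facts \cite{Fon94,Col02}.
\begin{enumerate}
\item The ring $\Atplus$ has no $\varpi$-torsion, and $\Atplus/\varpi=\Etplus$. It is separated and complete for the $\varpi$-adic topology and for the weak topology. The latter is the $(\varpi,x)$-adic topology, for any $x$ with $0<v(\overline x)<\infty$.
\item It carries commuting, continuous, $\O_E$-linear actions of $\G_E$ and of an automorphism $\phi$ lifting $x\mapsto x^d$.
\item There is a continuous $\G_E$-equivariant map of $\O_E$-algebras $\theta:\Atplus\to\O_{\Cp}$. We put $\theta_n=\theta\circ\phi^{-n}$. If one of $v(\theta_n(x))$ and $v(\overline x)/d^n$ is less than $1$, then they are equal.
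\item The $\O_E$-algebra $\Atplus$ embeds equivariantly in the discrete valuation ring $\Bdrplus$, whose residue map $\theta:\Bdrplus\to\Cp$ extends the one above. This ring has a uniformizer $t$ with $g(t)=\chi(g)t$, where $\chi$ is the cyclotomic character.
\end{enumerate}

We say that a character $\psi:\G_E\to\O_E^\times$ \emph{has weight} $r\in\Z$ if there is $z\in\Cp^\times$ with $g(z)=\psi(g)\chi(g)^{-r}z$ for all $g\in\G_E$. Such a character is continuous, and weights add under multiplication of characters. Let $\Sigma=\Gal(E/\Qp)$, and let $\rec_E$ be the reciprocity map, normalized to send uniformizers to arithmetic Frobenius elements. The next theorem is due to Tate: see \cite[\S3.3]{Tat67} for (1) and \cite[Ch.~III, \S A.5, Thm.~2]{Ser89} for (2).

\begin{theo}\label{tate}
\begin{enumerate}
\item If two characters with weights $r$ and $r'$ agree on an open subgroup of $\G_E$, then $r=r'$.
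\item If $\tau\psi$ has weight $r_\tau$ for every $\tau\in\Sigma$, then $\psi(\rec_E(x))=\prod_{\tau\in\Sigma}\tau^{-1}(x)^{-r_\tau}$ for all $x$ in some open subgroup of $\O_E^\times$.
\end{enumerate}
\end{theo}

By \cite[\S4.2]{Win83}, there is a continuous Galois-equivariant embedding $\iota:X_K(K_\infty)\to\Et$. Put $\pi=\iota(\pi_K)$, so that $0<v(\pi)<\infty$. For $\tau\in\Sigma$ and $f\in\O_E[\![T]\!]$, let $f^\tau$ be the series obtained by applying $\tau$ to the coefficients of $f$. Note that \eqref{taylor} and \eqref{contract} also apply to $P^\tau$. The following construction is that of \cite[Lemme~9.3]{Col02}.

\begin{prop}\label{lift}
For each $\tau\in\Sigma$, there is $u_\tau\in\Atplus$ such that $\overline u_\tau=\pi^{p^i}$ for some $i\geq0$, and
\[ \phi(u_\tau)=P^\tau(u_\tau),\qquad g(u_\tau)=F_g^\tau(u_\tau)\quad(g\in\G_E). \]
\end{prop}

\begin{proof}
The two embeddings of $k_K$ in $\Etplus$ given by $\iota$ and by $\tau$ differ by a power of Frobenius. Hence there is $i\geq0$ such that $g(\pi^{p^i})=\overline{F_g^\tau}(\pi^{p^i})$ for all $g\in\G_E$.

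By \eqref{contract}, the map $x\mapsto\phi^{-1}(P^\tau(x))$ is a $\varpi$-adic contraction of the set of lifts of any given element of the maximal ideal of $\Etplus$. Such an element therefore has exactly one lift $x$ with $\phi(x)=P^\tau(x)$. Let $u_\tau$ be this lift for $\pi^{p^i}$. Both $g(u_\tau)$ and $F_g^\tau(u_\tau)$ solve the same equation and lift $g(\pi^{p^i})$, so they are equal.
\end{proof}

\begin{prop}\label{weights}
For each $\tau\in\Sigma$, the character $\tau\eta$ has a weight $r_\tau\geq0$. If $r_\tau>0$, one can choose $u_\tau$ in proposition \ref{lift} so that $u_\tau/t^{r_\tau}$ is a unit of $\Bdrplus$, and then $z_\tau=\theta(u_\tau/t^{r_\tau})$ satisfies
\begin{equation}\label{period}
g(z_\tau)=\tau\eta(g)\,\chi(g)^{-r_\tau}z_\tau\qquad(g\in\G_E).
\end{equation}
\end{prop}

\begin{proof}
For $n\geq0$, let $a_n=\theta(\phi^n(u_\tau))\in\m_{\Cp}$. Then $a_{n+1}=P^\tau(a_n)$ and $g(a_n)=F_g^\tau(a_n)$. We have $v(a_{n+1})\geq v(a_n)+\min(1,v(a_n))$, so $a_n\to0$.

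Suppose first that no $a_n$ vanishes, and let $c=(P^\tau)'(0)\neq0$. The ratios $a_{n+1}/(ca_n)$ are nonzero and tend to $1$, so $a_n/c^n$ converges to some $z\in\Cp^\times$. Then $g(z)/z=\lim F_g^\tau(a_n)/a_n=\tau\eta(g)$, and $\tau\eta$ has weight $0$.

Suppose now that $a_n=0$ for some $n$. Replace $u_\tau$ by $\phi^n(u_\tau)$, which still satisfies proposition \ref{lift}. Then $u_\tau\neq0$ and $\theta(u_\tau)=0$, so the valuation $r_\tau$ of $u_\tau$ in $\Bdrplus$ is a positive integer. Since $g(u_\tau)\in u_\tau\cdot(\tau\eta(g)+u_\tau\Atplus)$, we get \eqref{period}.
\end{proof}

Let $\Sigma^+=\{\tau\in\Sigma: r_\tau>0\}$. For $\tau\in\Sigma^+$ we choose $u_\tau$ as in proposition \ref{weights}; in particular $\theta(u_\tau)=0$. The set $\Sigma^+$ is not empty. Otherwise $E_\infty/E$ would have finite inertia group by theorem \ref{tate}(2), whereas it is infinite with finite residue field.

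\section{A relation between two periods}\label{secrelation}

In this section we compare the conjugates of $\eta$ that have positive weight. We begin with a general criterion for two elements of $\Atplus$ to be analytically dependent.

\begin{prop}\label{finite}
Let $\{E_n\}_{n\geq0}$ be finite extensions of $E$ with $[E_n:E]\leq Cd^n$ for some constant $C$, and let
\[ R=\{x\in\Atplus:\theta_n(x)\in E_n\text{ for all }n\geq0\}. \]
If $u\in R$ and $0<v(\overline u)<\infty$, then $R$ is a finite $\O_E[\![u]\!]$-algebra. In particular, for every $w\in R$ there is a nonzero $H\in\O_E[\![X,Y]\!]$ with $H(u,w)=0$.
\end{prop}

\begin{proof}
The set $R$ is a closed $\O_E$-subalgebra of $\Atplus$, so it contains $\O_E[\![u]\!]$. It is $(\varpi,u)$-adically separated because $\Atplus$ is. By Nakayama's lemma for complete rings \cite[Thm.~8.4]{Mat86}, it suffices to show that $R/(\varpi,u)R$ has finite dimension over $k$.

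If $x\in\Atplus$ and $\varpi x\in R$, then $x\in R$. Hence $\overline R=R/\varpi R$ is a subring of $\Etplus$. The map $\theta_n$ induces a $k$-linear map
\[ \overline\theta_n:\overline R\to\O_{E_n}/\varpi, \]
whose kernel consists of the elements of valuation $\geq d^n$, and whose target has dimension $[E_n:E]\leq Cd^n$.

Let $e_1,\dots,e_N\in\overline R$ be $k$-linearly independent modulo $\overline u\overline R$. They are linearly independent over $k(\!(\overline u)\!)$, as one sees by scaling a relation so that its coefficients are integral and not all divisible by $\overline u$. All norms on a finite-dimensional space over a complete field are equivalent, so there is a constant $c$ such that
\[ v(f_1e_1+\dots+f_Ne_N)\leq c+\min_i v(f_i)\qquad\text{for all }f_1,\dots,f_N\in k(\!(\overline u)\!). \]
Therefore the elements $\overline u^{\,j}e_i$ with $1\leq i\leq N$ and $0\leq j<(d^n-c)/v(\overline u)$ have $k$-linearly independent images under $\overline\theta_n$. This gives $N(d^n-c)/v(\overline u)\leq Cd^n$. Letting $n\to\infty$, we get $N\leq C\,v(\overline u)$, so $R$ is finite over $\O_E[\![u]\!]$. For $H$, take an equation of integral dependence of $w$.
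\end{proof}

\begin{lemm}\label{degree}
If $\sigma,\tau\in\Sigma^+$, then $\theta_n(u_\sigma)$ and $\theta_n(u_\tau)$ lie in a common extension $E_n$ of $E$ of degree at most $Cd^n$, with $C$ independent of $n\geq 0$.
\end{lemm}

\begin{proof}
Put $x_n=\theta_n(u_\sigma)$ and $y_n=\theta_n(u_\tau)$. These elements of $\m_{\Cp}$ satisfy $x_0=y_0=0$, $P^\sigma(x_{n+1})=x_n$ and $P^\tau(y_{n+1})=y_n$. The $n$-th iterate of $P$ reduces to $T^{d^n}$, so by Weierstrass preparation $x_n$ and $y_n$ each have degree at most $d^n$ over $E$. Exchanging $\sigma$ and $\tau$ if necessary, we have $\overline u_\tau=\overline u_\sigma^{\,p^a}$ with $a\geq0$, and hence
\begin{equation}\label{congruent}
y_n\equiv x_n^{p^a}\bmod\varpi\qquad(n\geq0).
\end{equation}

Write $(P^\tau)'=\varpi^mD$ with $\overline D\neq0$. For large $n$ we have $v(y_n)=v(\overline u_\tau)/d^n$, which tends to $0$, so that $v(D(y_n))<1$ for large $n$. We can thus fix an integer $j\geq 1$ such that
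\[ v\bigl((P^\tau)'(y_n)\bigr)\leq j\qquad\text{for all }n>j. \]
Let $E_n=E(x_{n+j},y_j)$. These fields increase with $n$, we have $x_n\in E_n$, and $[E_n:E]\leq d^{2j}d^n$.

We show by induction that $y_n\in E_n$. This is clear for $n\leq j$. Let $n>j$, let $g\in\G_E$ fix $E_n$, and put $\delta=g(y_n)-y_n$. By \eqref{congruent}, $g(y_{n+j})\equiv y_{n+j}\bmod\varpi$. Applying \eqref{contract} $j$ times gives $v(\delta)\geq j+1$. Since $g$ fixes $y_{n-1}$, formula \eqref{taylor} gives
\[ 0=P^\tau(y_n+\delta)-P^\tau(y_n)=\delta\cdot\bigl((P^\tau)'(y_n)+\delta\,Q^\tau(y_n,\delta)\bigr). \]
The second factor has valuation at most $j$, so $\delta=0$. Hence $y_n\in E_n$.
\end{proof}

\begin{prop}\label{compare}
If $\sigma,\tau\in\Sigma^+$, then $r_{\rho\sigma}=r_{\rho\tau}$ for every $\rho\in\Sigma$.
\end{prop}

\begin{proof}
Write $r=r_\sigma$ and $s=r_\tau$. By lemma \ref{degree} and proposition \ref{finite}, there is a nonzero series $H=\sum h_{ij}X^iY^j\in\O_E[\![X,Y]\!]$ with $H(u_\sigma,u_\tau)=0$. Let $m$ be the least value of $ri+sj$ with $h_{ij}\neq0$. The terms of $H$ with $ri+sj>m$ add up to a finite $\O_E[\![X,Y]\!]$-linear combination of such monomials, so their contribution to $H(u_\sigma,u_\tau)$ lies in $t^{m+1}\Bdrplus$. Dividing by $t^m$ and applying $\theta$, we obtain
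\[ \sum_{ri+sj=m}h_{ij}\,z_\sigma^i\,z_\tau^j=0. \]
Choose $y\in\Cp^\times$ with $y^s=z_\tau$. After division by $y^m$, this is a nonzero polynomial equation over $E$ for $z_\sigma/y^r$. Hence $z_\sigma^s/z_\tau^r$ is algebraic over $E$, and so it is fixed by an open subgroup of $\G_E$. By \eqref{period}, $(\sigma\eta)^s=(\tau\eta)^r$ on that subgroup.

Apply $\rho$ to this equality and compare weights using theorem \ref{tate}(1). This gives $s\,r_{\rho\sigma}=r\,r_{\rho\tau}$ for all $\rho\in\Sigma$. Summing over $\rho$ shows that $r=s$, because $\sum_\rho r_\rho>0$, and the proposition follows.
\end{proof}

\begin{coro}\label{norm}
Let $\sigma\in\Sigma^+$ and $r=r_\sigma$. There is a subfield $F$ of $E$, containing $\Qp$, such that $\sigma\eta(\rec_E(x))=N_{E/F}(x)^{-r}$ for all $x$ in an open subgroup of $\O_E^\times$.
\end{coro}

\begin{proof}
Let $G=\{\rho\in\Sigma:\rho\sigma\in\Sigma^+\}$. If $\rho'\in G$, proposition \ref{compare} with $\tau=\rho'\sigma$ gives $r_{\rho\rho'\sigma}=r_{\rho\sigma}$ for all $\rho\in\Sigma$. Taking $\rho\in G$ shows that $G$ is stable under multiplication, so it is a subgroup of $\Sigma$. Taking $\rho=1$ shows that $r_{\rho'\sigma}=r$. Thus $\rho\sigma\eta$ has weight $r$ if $\rho\in G$ and weight $0$ otherwise. Put $F=E^G$ and apply theorem \ref{tate}(2) to $\sigma\eta$.
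\end{proof}

\section{Relative Lubin-Tate groups}\label{secLT}

In this section we deduce theorem \ref{main} from corollary \ref{norm}. We need one property of de Shalit's groups \cite{dS85}. Let $F'/F$ be an unramified extension of degree $h$, and let $\alpha\in F^\times$ have normalized valuation $h$. Then there is a relative Lubin-Tate group $S$ for $F'/F$ attached to $\alpha$, and its torsion points generate over $F'$ the subfield of $F^{\mathrm{ab}}$ fixed by $\rec_F(\alpha)$.

\begin{proof}[Proof of theorem \ref{main}]
Let $\sigma$, $r$ and $F$ be as in corollary \ref{norm}. The continuous character $\sigma\eta$ identifies $\Gal(E_\infty/E)$ with a closed subgroup of $\O_E^\times$, and $E_\infty$ has finite residue field. We can therefore choose a finite extension $L$ of $E$ inside $E_\infty$ such that $E_\infty/L$ is totally ramified and $\Gal(E_\infty/L)$ is torsion-free. Let
\[ \psi=\sigma\eta\circ\rec_L=\sigma\eta\circ\rec_E\circ N_{L/E}:L^\times\to\O_E^\times. \]
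As $E_\infty/L$ is totally ramified, $\psi(\O_L^\times)=\psi(L^\times)$, so there is a uniformizer $\lambda$ of $L$ with $\psi(\lambda)=1$. By corollary \ref{norm}, the character $\psi\cdot N_{L/F}^r$ of $\O_L^\times$ has finite order. Since $\psi$ has torsion-free image and $r\geq1$, a unit $x$ satisfies $\psi(x)=1$ if and only if $N_{L/F}(x)$ lies in the finite group $\mu(F)$ of roots of unity of $F$. Identifying $\Gal(L^{\mathrm{ab}}/L)$ with $\lambda^{\widehat\Z}\times\O_L^\times$ by $\rec_L$, we thus have
\[ \Gal(L^{\mathrm{ab}}/E_\infty)=\lambda^{\widehat\Z}\times\{x\in\O_L^\times:N_{L/F}(x)\in\mu(F)\}. \]

Let $F'=F^{\mathrm{unr}}\cap L$ and $\alpha=N_{L/F}(\lambda)$. The normalized valuation of $\alpha$ is $[F':F]$, so there is a relative Lubin-Tate group $S$ for $F'/F$ attached to $\alpha$. The field $L_\infty^S$ is the compositum of $L$ and of the subfield of $F^{\mathrm{ab}}$ fixed by $\rec_F(\alpha)$. Restriction from $L^{\mathrm{ab}}$ to $F^{\mathrm{ab}}$ corresponds to $N_{L/F}$, and $\alpha^{\widehat\Z}\cap\O_F^\times=\{1\}$. Hence
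\[ \Gal(L^{\mathrm{ab}}/L_\infty^S)=\lambda^{\widehat\Z}\times\{x\in\O_L^\times:N_{L/F}(x)=1\}. \]
This is a subgroup of $\Gal(L^{\mathrm{ab}}/E_\infty)$, of index at most the order of $\mu(F)$. So $K_\infty\subset E_\infty\subset L_\infty^S$, and both extensions are finite.
\end{proof}

\begin{thebibliography}{Mat86}

\bibitem[Ber14]{Ber14} L.~Berger, \emph{Lifting the field of norms}, J. \'Ec. polytech. Math. \textbf{1} (2014), 29--38, and its erratum.

\bibitem[Ber16]{Ber16} L.~Berger, \emph{Iterated extensions and relative Lubin-Tate groups}, Ann. Math. Qu\'e. \textbf{40} (2016), 17--28; arXiv:1411.7064.

\bibitem[CD15]{CD15} B.~Cais and C.~Davis, \emph{Canonical Cohen rings for norm fields}, Int. Math. Res. Not. (2015), no.~14, 5473--5517.

\bibitem[Col02]{Col02} P.~Colmez, \emph{Espaces de Banach de dimension finie}, J. Inst. Math. Jussieu \textbf{1} (2002), 331--439.

\bibitem[dS85]{dS85} E.~de Shalit, \emph{Relative Lubin-Tate groups}, Proc. Amer. Math. Soc. \textbf{95} (1985), 1--4.

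\bibitem[Fon94]{Fon94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Lub94]{Lub94} J.~Lubin, \emph{Nonarchimedean dynamical systems}, Compositio Math. \textbf{94} (1994), 321--346.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Poy22]{Poy22} L.~Poyeton, \emph{Formal groups and lifts of the field of norms}, Algebra Number Theory \textbf{16} (2022), 261--290. Section numbers refer to arXiv:1903.11106.

\bibitem[Ser89]{Ser89} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Addison-Wesley, 1989.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Wei26]{Wei26} X.~Wei, \emph{On Berger's conjecture}, preprint, 2026, arXiv:2612.51034.

\bibitem[Win83]{Win83} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

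\bibitem[Yua26]{Yua26} Y.~Yuan, \emph{Non-liftability of the field of norms of the $p$-adic false Tate curve extension}, preprint, 2026, arXiv:2610.35006.

\end{thebibliography}

\end{document}
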